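\documentclass{article}
\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obsv}[teo]{Remark}
\newtheorem*{hypH}{Hypothesis H}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title{A single energy inequality for chemotaxis with potential consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chemotaxis-consumption system
$$\partial_t u-\Delta u=-\nabla\cdot(u\nabla v),\qquad \partial_t v-\Delta v=-u^sv,\qquad s\ge 1,$$
with Neumann conditions in a bounded, possibly non-convex domain. We give short proofs of two theorems of Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez: the existence of weak solutions with bounds up to infinite time in $3D$, and the existence of a unique bounded strong solution in $2D$. One non-singular entropy serves for every $s\ge1$, so a single energy inequality and a single passage to the limit suffice. Only variational solutions of the truncated problem are needed, and the geometry of the domain enters only through linear elliptic estimates.
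\end{abstract}

\section{Introduction}

Many cells swim towards higher concentrations of a nutrient and deplete it as they go. If $u\ge0$ is the density of the cells and $v\ge0$ is the concentration of the nutrient in a bounded domain $\Omega\subset\mathbb R^N$, with boundary $\Gamma$ and outer normal $\eta$, a model for this process is
\begin{equation}\tag{P}\label{P}
\left\{\begin{array}{l}
\partial_t u-\Delta u=-\nabla\cdot(u\nabla v),\qquad \partial_t v-\Delta v=-u^sv,\\[3pt]
\partial_\eta u|_\Gamma=\partial_\eta v|_\Gamma=0,\qquad u(0)=u^0,\quad v(0)=v^0,
\end{array}\right.
\end{equation}
where $s\ge1$.

For $s=1$ the theory rests on a cancellation between the time derivatives of $\io u\ln u$ and $2\io|\nabla\sqrt v|^2$, which goes back to \cite{DLM}. In \cite{W,TW} it gives classical solutions in $2D$ and weak solutions in $3D$, in smooth convex domains. Convexity is removed in \cite{JWZ} by means of a boundary inequality from \cite{MS}. Weak solutions in smooth domains of any dimension are constructed in \cite{LW}. The recent preprint \cite{SWY} obtains global classical solutions for $s=1$, smooth data and smooth domains, by a much longer local regularity analysis.

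The whole range $s\ge1$ is treated by Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez in \cite{CG}, with rough data and with estimates on the whole interval $(0,\infty)$. They first build strong solutions of a truncated problem. The natural entropy has a singular second derivative at $u=0$ when $s<2$, so they then prove three energy inequalities, for $s=1$, $1<s<2$ and $s\ge2$. The second one needs a further regularization and a further limit. Finally, they remove the truncation separately for $s<2$ and $s\ge2$. Time discrete constructions are given in \cite{GC} and, with a fluid, in \cite{BGP}, where the cases $1<s<2$ and $s\ge2$ are again separated.

Here we reprove the two main theorems of \cite{CG} without using any result of that paper. The simplifications are the following:
\begin{enumerate}
\item[(i)] We give up the exact cancellation and define the entropy $g$ by $(1+u)g''(u)=(u^s)'$. It is never singular, and one use of Young's inequality gives the energy inequality for all $s\ge1$ (Lemma \ref{energy}). The passage to the limit is also the same for all $s$.
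\item[(ii)] No regularity theory for the truncated system is required. A variational solution, given by Schauder's theorem, is enough.
\item[(iii)] The dissipation is bounded from below directly in $H^2(\Omega)$, by one integration by parts and a linear elliptic estimate (Lemma \ref{dissipation}).
\item[(iv)] The integrability of $v$ up to infinite time is read off from its spatial minimum, after the limit has been taken (Lemma \ref{minimum}).
\end{enumerate}

Several ideas are borrowed. From \cite{CG} we take the truncation, the variable $\sqrt{v+\alpha}$, the use of $\nabla v\in L^2(0,\infty;L^2(\Omega))$ to control remainders, and the plan of estimating $v$ first and $u$ afterwards. For $s=1$, the error caused by $\alpha$ is absorbed in \cite[Lemma 2.4]{SWY} in the same way as below. The control of the flux by the mixed dissipation appears in \cite{CG,LW}. Lemma \ref{dissipation} is a relative of \cite[Lemma 3.3]{W} and \cite[Lemma A.1]{CFHS}, and comparing a matrix with its trace is a familiar device for such inequalities, see \cite{JM}.

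\section{Main results}

Throughout the paper, $\Omega\subset\mathbb R^N$ ($N=2,3$) is a bounded Lipschitz domain, $Q_T=(0,T)\times\Omega$ and $Q=(0,\infty)\times\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $w^*$ for the average of $w$ over $\Omega$. We also set
$$H^2_\eta=\{w\in H^2(\Omega):\partial_\eta w|_\Gamma=0\},\qquad u^*=(u^0)^*,\qquad M=\|v^0\|_\infty .$$

The regularized problems are those of \cite{CG}. For integers $m\ge1$ they read
\begin{equation}\tag{P$_m$}\label{Pm}
\left\{\begin{array}{l}
\partial_t u_m-\Delta u_m=-\nabla\cdot(a_m(u_m)\nabla v_m),\qquad \partial_t v_m-\Delta v_m=-a_m(u_m)^sv_m,\\[3pt]
\partial_\eta u_m|_\Gamma=\partial_\eta v_m|_\Gamma=0,\qquad u_m(0)=u_m^0,\quad v_m(0)=v_m^0.
\end{array}\right.
\end{equation}
Here $a_m\in C^2([0,\infty))$ satisfies $a_m(r)=r$ for $r\le m$, $a_m(r)=m+1$ for $r\ge m+2$, and
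$$a_m(r)\le r,\qquad 0\le a_m'\le K,\qquad |a_m''|\le K,$$
with $K$ independent of $m$.

We say that $\Omega$ has the \emph{$W^{2,q}$-regularity} (the \emph{$H^2$-regularity} if $q=2$) if, for every $f\in L^q(\Omega)$, the weak solution of $-\Delta w+w=f$, $\partial_\eta w|_\Gamma=0$, lies in $W^{2,q}(\Omega)$ and
$$\|w-w^*\|_{W^{2,q}(\Omega)}\le C\|\Delta w\|_q .$$
Besides this regularity, two properties of the domain are used in \cite{CG}:
\begin{enumerate}
\item[(D)] $C^2(\overline\Omega)\cap H^2_\eta$ is dense in $H^2_\eta$;
\item[(B)] there is $\kappa\ge0$ such that $\int_\Gamma\partial_\eta|\nabla\rho|^2\le\kappa\int_\Gamma|\nabla\rho|^2$ for all $\rho\in C^2(\overline\Omega)\cap H^2_\eta$.
\end{enumerate}
We need only the following consequence of (D) and (B), which is derived in the Appendix.

\begin{hypH}
There are $\theta<2$ and $C_\Omega\ge0$ such that
$$\|D^2z\|^2\le\theta\|\Delta z\|^2+C_\Omega\|\nabla z\|^2\qquad\text{for all }z\in H^2_\eta .$$
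\end{hypH}

A \emph{weak solution} of \eqref{P} is a pair of non-negative functions such that $u$, $v$, $\nabla u$, $\nabla v$, $u\nabla v$ and $u^sv$ are integrable on every $Q_T$ and, for all $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$,
\begin{equation}\label{weak}
\begin{aligned}
\iint_Q\big[-u\,\partial_t\varphi+(\nabla u-u\nabla v)\cdot\nabla\varphi\big]&=\io u^0\varphi(0),\\
\iint_Q\big[-v\,\partial_t\varphi+\nabla v\cdot\nabla\varphi+u^sv\varphi\big]&=\io v^0\varphi(0).
\end{aligned}
\end{equation}

\begin{teo}[$3D$. Weak solutions up to infinite time]\label{T3}
Suppose that $\Omega\subset\mathbb R^3$ has the $H^2$-regularity and satisfies {\rm(D)} and {\rm(B)} or, more generally, Hypothesis H. Let $p=s$ if $s>1$, and let $p>1$ be arbitrary if $s=1$. Take non-negative data $u^0\in L^p(\Omega)$, $u^0\not\equiv0$, and $v^0\in H^1(\Omega)\cap L^\infty(\Omega)$. Then non-negative solutions of \eqref{Pm} converge, along a subsequence, to a weak solution $(u,v)$ of \eqref{P}. It satisfies
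\begin{equation}\label{pointwise}
\io u(t)=\io u^0\quad\text{for a.e. }t>0,\qquad 0\le v\le M\quad\text{a.e. in }Q,
\end{equation}
\begin{gather*}
u\in L^\infty(0,\infty;L^s(\Omega)),\qquad u\in L^{5s/3}(Q_T)\ \text{ for all }T>0,\qquad u^{s/2}\nabla v\in L^2(Q),\\
v\in L^\infty(0,\infty;H^1(\Omega))\cap L^2(0,\infty;H^2(\Omega)),\qquad\nabla v\in L^4(Q),
\end{gather*}
and
$$\begin{array}{ll}
\nabla u,\ u\nabla v\in L^2(0,\infty;L^s(\Omega)),\quad \nabla u\in L^{5s/(3+s)}(Q_T)\ \text{ for all }T>0,&\text{if }1\le s<2,\\[3pt]
\nabla u,\ u\nabla v\in L^2(Q),&\text{if }s\ge2.
\end{array}$$
\end{teo}

\begin{teo}[$2D$. The unique strong solution]\label{T2}
Suppose that $\Omega\subset\mathbb R^2$ has the $W^{2,3}$-regularity and satisfies {\rm(D)} and {\rm(B)} or, more generally, Hypothesis H. Let $s\ge1$ and take non-negative $u^0,v^0\in H^2_\eta$, $u^0\not\equiv0$. Then \eqref{P} has exactly one non-negative solution satisfying \eqref{pointwise} and
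\begin{gather*}
u,\ v\in L^\infty(0,\infty;H^2(\Omega)),\qquad u-u^*,\ v\in L^2(0,\infty;W^{2,3}(\Omega)),\\
\Delta u,\ \Delta v,\ \partial_tu,\ \partial_tv\in L^2(0,\infty;H^1(\Omega)).
\end{gather*}
In particular $u\in L^\infty(Q)$. Moreover, $(u,v)$ is the solution of \eqref{Pm} with data $(u^0,v^0)$ for all large $m$.
\end{teo}

\begin{obsv}[On the domain]
Property (D) is Hypothesis 1 of \cite{CG}. Property (B) is not repeated in the statements of the theorems of \cite{CG}, but it belongs to their setting: it is quoted in Appendix B there, for a boundary made of finitely many graphs, and all three energy inequalities depend on it. It is a bound on the curvature of those graphs. Thus our theorems hold in every domain to which the proof in \cite{CG} applies. Neither proof covers Lipschitz domains where Hypothesis H fails. On the other hand, convex domains have the $H^2$-regularity and satisfy Hypothesis H with $\theta=1$ \cite[Sections 3.1--3.2]{G}. So Theorem \ref{T3} also covers convex polyhedra, for which (D) is left open in \cite{CG}.
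\end{obsv}

\begin{obsv}[On the data]
We have written out two conditions that are tacit in the statements of \cite{CG} and are forced by the conclusions. If $u^0\equiv0$, then $u\equiv0$ and the average of $v$ is constant, so $v\notin L^2(Q)$ unless $v^0\equiv0$. We use $u^0\not\equiv0$ only for this integrability. In Theorem \ref{T2} the solution is weakly continuous with values in $H^2_\eta$, so its initial data must lie in $H^2_\eta$.
\end{obsv}

Section \ref{S3} lists the classical tools, and Section \ref{S4} solves \eqref{Pm}. Theorem \ref{T3} is proved in Section \ref{S5} and Theorem \ref{T2} in Section \ref{S6}.

\section{Functional Framework}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume the $H^2$-regularity and Hypothesis H, with $N=2$ or $3$. Positive constants $c,C$ may depend on $\Omega$, $s$, $p$, $K$ and the data, but not on $m$ or on time. Besides the Sobolev and Poincar\'e inequalities, we use the following Gagliardo--Nirenberg estimates:
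\begin{gather}
\|\nabla w\|_4^2\le C\|w\|_\infty\|w\|_{H^2(\Omega)},\label{GN}\\
L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))\hookrightarrow L^{10/3}(Q_T),\label{103}\\
\|w\|_4^2\le C\|w\|\,\|w\|_{H^1(\Omega)}\qquad\text{if }N=2.\label{Lady}
\end{gather}
The spaces of variational and strong solutions are
\begin{align*}
W_T&=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')\subset C([0,T];L^2(\Omega)),\\
S_T&=L^2(0,T;H^2_\eta)\cap H^1(0,T;L^2(\Omega))\subset C([0,T];H^1(\Omega)).
\end{align*}

\begin{lema}[Linear theory]\label{linear}
Consider $\partial_tw-\Delta w+kw=h$, $\partial_\eta w|_\Gamma=0$, $w(0)=w^0$, with $k\in L^\infty(Q_T)$.
\begin{enumerate}
\item If $w^0\in L^2(\Omega)$ and $h\in L^2(0,T;H^1(\Omega)')$, there is a unique variational solution $w\in W_T$, and the linear map $(w^0,h)\mapsto w$ is bounded. If $w^0\in H^1(\Omega)$ and $h\in L^2(Q_T)$, then $w\in S_T$.
\item If $k=0$, $w^0\in H^2_\eta$ and $h\in L^2(0,T;H^1(\Omega))$, then
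$$\|\Delta w(t)\|^2+\int_0^t\|\nabla\Delta w\|^2\le\|\Delta w^0\|^2+\int_0^t\|\nabla h\|^2 .$$
\item For any $w\in W_T$ and any $G\in C^1(\mathbb R)$ with $G'$ Lipschitz, $\frac d{dt}\io G(w)=\langle\partial_tw,G'(w)\rangle$. For any $w\in S_T$, $\frac d{dt}\|\nabla w\|^2=-2(\partial_tw,\Delta w)$. Both differentiated functions are absolutely continuous.
\end{enumerate}
\end{lema}
\begin{proof}[\bf Proof]
These facts are standard. Solvability in $W_T$ is Lions' theorem \cite[Chapter 3]{LM}. The regularity statements follow by expansion in Neumann eigenfunctions, and the chain rules by mollification in time.
\end{proof}

\begin{lema}[{Compactness, \cite[Corollary 4]{S}}]\label{simon}
Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact and the second continuous. A sequence bounded in $L^2(0,T;X)$, with time derivatives bounded in $L^1(0,T;Y)$, is relatively compact in $L^2(0,T;B)$.
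\end{lema}

\section{The Regularized Problem}\label{S4}

We fix any approximate data such that
$$0\le u^0_m\in L^\infty(\Omega),\quad u^0_m\to u^0\text{ in }L^p(\Omega),\qquad 0\le v^0_m\le M,\quad v^0_m\to v^0\text{ in }H^1(\Omega).$$
Smooth approximations are allowed, and so are $u^0_m=\min\{u^0,m\}$ and $v^0_m=v^0$. By a \emph{solution} of \eqref{Pm} we mean a variational solution that lies in $W_T\times S_T$ for all $T$ and satisfies $u_m\ge0$ and $0\le v_m\le M$.

\begin{lema}\label{existence}
Problem \eqref{Pm} has a solution. Every solution satisfies
\begin{equation}\label{basic}
\io u_m(t)=\io u_m^0,\qquad\iint_Qa_m(u_m)^sv_m\le M|\Omega|,\qquad\iint_Q|\nabla v_m|^2\le\frac{M^2|\Omega|}2 .
\end{equation}
\end{lema}
\begin{proof}[\bf Proof]
Given $w\in L^2(Q_1)$, put $a=a_m(w_+)\in[0,m+1]$. By Lemma \ref{linear} we can solve, one after the other, the linear Neumann problems
$$\partial_tv-\Delta v+a^sv=0,\quad v(0)=v^0_m,\qquad\qquad\partial_tu-\Delta u=-\nabla\cdot(a\nabla v),\quad u(0)=u^0_m,$$
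with $v\in S_1$ and $u\in W_1$. Testing the first one by $\min\{v,0\}$, $(v-M)_+$ and $v$ gives $0\le v\le M$ and a bound for $\nabla v$ in $L^2(Q_1)$ that does not depend on $w$. Hence the range of the map $w\mapsto u$ is bounded in $W_1$, and so relatively compact in $L^2(Q_1)$.

This map is continuous. Indeed, let $w_j\to w$ in $L^2(Q_1)$, with associated functions $\tilde a_j,\tilde v_j,\tilde u_j$. Then $\tilde a_j\to a$ boundedly and in measure, and
$$(\partial_t-\Delta+a^s)(\tilde v_j-v)=(a^s-\tilde a_j^s)\tilde v_j\to0\quad\text{in }L^2(Q_1).$$
Therefore $\tilde v_j\to v$ in $W_1$, then $\tilde a_j\nabla\tilde v_j\to a\nabla v$ in $L^2(Q_1)$, and finally $\tilde u_j\to u$ in $W_1$.

Schauder's theorem gives a fixed point $u=w$. Since $a=0$ where $u<0$, testing by $\min\{u,0\}$ shows that $u\ge0$. The construction used only that the data are non-negative, lie in $L^2(\Omega)\times H^1(\Omega)$ and satisfy $v(0)\le M$. So it can be restarted at $t=1,2,\dots$. To obtain \eqref{basic}, test the first equation by $1$ and the second by $1$ and by $v_m$.
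\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{The choice of the energy: formal computations}

This subsection is only a motivation. For a smooth solution of \eqref{P}, the time derivatives of $\io g(u)$ and $2\|\nabla\sqrt{v+\alpha}\|^2$ contain the coupling terms
$$\io u\,g''(u)\nabla u\cdot\nabla v\qquad\text{and}\qquad-\io\frac v{v+\alpha}\nabla u^s\cdot\nabla v .$$
They cancel if $\alpha=0$ and $ug''(u)=(u^s)'$. This choice is singular at $v=0$ and, for $s<2$, at $u=0$. However, by \eqref{basic} we can afford any error of size $C\|\nabla v\|^2$. This leaves room to take $\alpha>0$ and $(1+u)g''(u)=(u^s)'$.

\subsection{The energy inequality}\label{S52}

\begin{lema}\label{dissipation}
Let $z\in H^2_\eta$ have a positive lower bound, and let $\psi=|\nabla z|^2/z$. Then
$$5(\Delta z+\psi,\Delta z)\ge3(2-\theta)\|\Delta z\|^2+\|\psi\|^2-3C_\Omega\|\nabla z\|^2 .$$
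\end{lema}
\begin{proof}[\bf Proof]
The matrix $R=\nabla z\otimes\nabla z/z$ satisfies $|R|=\operatorname{tr}R=\psi$. As $\nabla z\in L^6(\Omega)$, we have $\psi\in W^{1,3/2}(\Omega)\subset L^3(\Omega)$. By density, Green's formula holds for such a function and gives
$$(\psi,\Delta z)=-\io\nabla\psi\cdot\nabla z=-2\io D^2z:R+\|R\|^2 .$$
In other words, $\|D^2z-R\|^2=\|D^2z\|^2+(\psi,\Delta z)$. Since $(\operatorname{tr}A)^2\le3|A|^2$ for every matrix $A$ of order $N\le3$, it follows that
$$\|\Delta z-\psi\|^2\le3\|D^2z\|^2+3(\psi,\Delta z).$$
Expanding the square, we get $5(\psi,\Delta z)\ge\|\Delta z\|^2+\|\psi\|^2-3\|D^2z\|^2$. Add $5\|\Delta z\|^2$ to both sides and apply Hypothesis H.
\end{proof}

In the next two lemmas, $(u,v)$ is a solution of \eqref{Pm} and $a=a_m(u)$. Let $G\in C^2([0,\infty))$ have a bounded second derivative. By Lemma \ref{linear}, testing the $u$-equation by $G'(u)$ gives
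\begin{equation}\label{entropy}
\frac d{dt}\io G(u)+\io G''(u)|\nabla u|^2=\io a\,G''(u)\nabla u\cdot\nabla v .
\end{equation}
We also note that
\begin{equation}\label{trunc}
\frac{a_m'(r)}{1+a_m(r)}\le\frac{2K}{1+r}\qquad\text{for all }r\ge0,
\end{equation}
because $a_m'(r)=0$ for $r\ge m+2$, while $1+r\le2(1+a_m(r))$ for $r\le m+2$.

\begin{lema}[Energy estimate for all $s\ge1$]\label{energy}
$$\sup_{t>0}\|\nabla v(t)\|^2+\iint_Q\Big(|\Delta v|^2+|\nabla v|^4+a^s|\nabla v|^2\Big)\le C .$$
\end{lema}
\begin{proof}[\bf Proof]
Define
$$\alpha=\frac2{sK},\qquad z=\sqrt{v+\alpha},\qquad g''=\frac{(a_m^s)'}{1+a_m},\quad g(0)=g'(0)=0,\qquad E=\io g(u)+2\|\nabla z\|^2 .$$
The function $g''$ is continuous, bounded and non-negative. Writing $g''$ for $g''(u)$, we have
\begin{equation}\label{gprop}
\nabla a^s=(1+a)g''\nabla u,\qquad a^2g''\le sKa^s,\qquad g''\le sKa^{s-1}.
\end{equation}
Since $\alpha\le z^2\le M+\alpha$, estimate \eqref{GN} shows that $z\in S_T$. With $\psi=|\nabla z|^2/z$, the $v$-equation becomes $\partial_tz=\Delta z+\psi-a^sv/(2z)$. We multiply it by $-4\Delta z$, integrate the last term by parts and use $v/z=z-\alpha/z$:
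$$2\frac d{dt}\|\nabla z\|^2+4(\Delta z+\psi,\Delta z)=-\io\frac v{z^2}\nabla a^s\cdot\nabla v-\io\Big(\frac1{2z^2}+\frac\alpha{2z^4}\Big)a^s|\nabla v|^2 .$$
Now we add \eqref{entropy} with $G=g$. As $a-(1+a)v/z^2=(\alpha a-v)/z^2$, the result is
\begin{equation}\label{identity}
E'+4(\Delta z+\psi,\Delta z)+\io g''|\nabla u|^2+\io\Big(\frac1{2z^2}+\frac\alpha{2z^4}\Big)a^s|\nabla v|^2=\io g''\,\frac{\alpha a-v}{z^2}\,\nabla u\cdot\nabla v .
\end{equation}
We have $(\alpha a-v)^2\le\alpha^2a^2+z^4$. By Young's inequality, \eqref{gprop} and the choice of $\alpha$, the last integrand is at most
$$g''|\nabla u|^2+\Big(\frac{\alpha^2a^2g''}{4z^4}+\frac{g''}4\Big)|\nabla v|^2\le g''|\nabla u|^2+\Big(\frac{\alpha\,a^s}{2z^4}+\frac{a^s}{4(M+\alpha)}+C\Big)|\nabla v|^2 .$$
All these terms except $C|\nabla v|^2$ are absorbed by the left side of \eqref{identity}, where at least $\io a^s|\nabla v|^2/(4(M+\alpha))$ remains. We apply Lemma \ref{dissipation}, and we observe that $\Delta v=2z(\Delta z+\psi)$ and $|\nabla v|^2=4z^3\psi$. This yields the energy inequality
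\begin{equation}\label{EI}
E'+c\io\Big(|\Delta v|^2+|\nabla v|^4+a^s|\nabla v|^2\Big)\le C\|\nabla v\|^2 .
\end{equation}
By \eqref{trunc}, $g''(r)\le2sK(1+r)^{p-2}$. Since $p>1$, this gives $0\le g(r)\le C(1+r)^p$, and so $E(0)\le C$. It remains to integrate \eqref{EI} in time and use \eqref{basic}.
\end{proof}

\subsection{$m$-independent estimates and passage to the limit}

The estimate for the cell density is stated with a free exponent $q$. We take $q=s$ here and $q=2s$ in Section \ref{S6}.

\begin{lema}\label{density}
Let $q\ge1$ and $b=(1+a)^{q/2}$. There is $C_q$, independent of $m$, such that for all $t>0$
$$\|b(t)\|^2+\int_0^t\Big(\|\nabla b\|^2+\|\nabla\sqrt{1+u}\|^2\Big)\le C_q\io(1+u_m^0)^{\max\{p,q\}}+C_q\int_0^t\|b\nabla v\|^2 .$$
\end{lema}
\begin{proof}[\bf Proof]
Let $G''(r)=(1+a_m(r))^{q-1}/(1+r)$ and $G(0)=G'(0)=0$. Then $a^2G''(u)\le b^2$, so \eqref{entropy} and Young's inequality give
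$$\frac d{dt}\io G(u)+\frac12\io G''(u)|\nabla u|^2\le\frac12\|b\nabla v\|^2 .$$
We integrate in time and use three pointwise bounds. First, $G''(r)\le(1+r)^{q-2}$, so $G(r)\le C_q(1+r)^{\max\{p,q\}}$. Second, by \eqref{trunc},
$$|\nabla b|^2+|\nabla\sqrt{1+u}|^2\le C_q\,G''(u)|\nabla u|^2 .$$
Third, $G''(r)=(1+r)^{q-2}$ on $[0,m]$. Hence, with $\rho=\min\{u,m\}$,
$$b^2\le2^q(1+\rho)^q=2^q\big(1+q\rho+q(q-1)G(\rho)\big)\le C_q\big(1+u+G(u)\big).$$
The conservation of $\io u$ completes the proof.
\end{proof}

The next lemma will be applied to the limit functions.

\begin{lema}\label{minimum}
Let $u\ge0$ and $v$ satisfy \eqref{pointwise}, with $v(t)\in H^2_\eta$ for a.e. $t$, $\Delta v\in L^2(Q)$ and $u^sv\in L^1(Q)$. Then $v\in L^2(0,\infty;H^2(\Omega))$.
\end{lema}
\begin{proof}[\bf Proof]
Let $\mu(t)=\min_{\overline\Omega}v(t)\in[0,M]$. By Jensen's inequality, $|\Omega|(u^*)^s\mu\le\mu\io u^s\le\io u^sv$. Since $u^*>0$, the bounded function $\mu$ is integrable, and hence $\mu\in L^2(0,\infty)$. Moreover $0\le v^*\le\mu+\|v-v^*\|_\infty$ and $H^2(\Omega)\subset L^\infty(\Omega)$. The $H^2$-regularity then gives $\|v\|_{H^2(\Omega)}\le C(\mu+\|\Delta v\|)$.
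\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $(u_m,v_m)$ be any solutions of \eqref{Pm}, and put
$$b_m=(1+a_m(u_m))^{s/2},\qquad y_m=\sqrt{1+u_m}.$$
By \eqref{basic}, Lemma \ref{energy}, the $H^2$-regularity and Lemma \ref{density} with $q=s$,
\begin{equation}\label{bounds}
\begin{array}{l}
b_m,\ y_m,\ \nabla v_m\ \text{ are bounded in }L^\infty(0,\infty;L^2(\Omega)),\\[3pt]
b_m\nabla v_m,\ \nabla b_m,\ \nabla y_m,\ D^2v_m\ \text{ are bounded in }L^2(Q),\\[3pt]
\nabla v_m\ \text{ is bounded in }L^4(Q).
\end{array}
\end{equation}
By \eqref{103}, $b_m$ and $y_m$ are also bounded in $L^{10/3}(Q_T)$ for each $T$.

\medskip\noindent{\bf STEP 1: Convergence.}
We have $\nabla u_m=2y_m\nabla y_m$ and $a_m(u_m)|\nabla v_m|\le y_m|b_m\nabla v_m|$, so both fluxes are bounded in $L^2(0,\infty;L^1(\Omega))$. Thus $u_m$ is bounded in $L^2(0,T;W^{1,1}(\Omega))$, and $\partial_tu_m$ is bounded in $L^2(0,T;H^3(\Omega)')$. By Lemma \ref{simon} and a diagonal argument, along a subsequence,
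$$u_m\to u\ \text{ in }L^2(0,T;L^1(\Omega))\text{ for all }T\text{ and a.e. in }Q,\qquad v_m\to v\ \text{ weakly* in }L^\infty(Q).$$
In particular $u\ge0$, \eqref{pointwise} holds, and $a_m(u_m)\to u$ a.e. Let $b=(1+u)^{s/2}$ and $y=\sqrt{1+u}$. The $L^{10/3}$ bounds and Vitali's theorem give
$$b_m\to b,\quad y_m\to y\quad\text{in }L^3(Q_T),\qquad a_m(u_m)\to u,\quad a_m(u_m)^s\to u^s\quad\text{in }L^{3/2}(Q_T).$$
By \eqref{bounds}, $\nabla y_m\rightharpoonup\nabla y$ in $L^2(Q)$, $\nabla v_m\rightharpoonup\nabla v$ in $L^4(Q)$ and $v_m\rightharpoonup v$ in $L^2(0,T;H^2_\eta)$. Multiplying strong limits by weak limits, we obtain, weakly in $L^1(Q_T)$,
$$\nabla u_m\rightharpoonup2y\nabla y=\nabla u,\quad a_m(u_m)\nabla v_m\rightharpoonup u\nabla v,\quad a_m(u_m)^sv_m\rightharpoonup u^sv,\quad b_m\nabla v_m\rightharpoonup b\nabla v .$$
Hence the variational form of \eqref{Pm} converges to \eqref{weak}.

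\medskip\noindent{\bf STEP 2: Regularity of the limit.}
By weak lower semicontinuity, $b$ and $v$ inherit the bounds \eqref{bounds}, and $b\in L^{10/3}(Q_T)$. Also $u^sv\in L^1(Q)$ by \eqref{basic}, so Lemma \ref{minimum} applies. This proves the assertions on $u$, $u^{s/2}\nabla v$ and $v$. For the fluxes, let $\omega=(1+u)^{1-s/2}$. Then
$$|\nabla u|+|u\nabla v|\le\omega\,\big(2|\nabla b|+|b\nabla v|\big),$$
and the last factor lies in $L^2(Q)$. If $s\ge2$, then $\omega\le1$. If $s<2$, then
$$\omega\in L^\infty(0,\infty;L^{2s/(2-s)}(\Omega))\qquad\text{and}\qquad\omega\in L^{10s/(6-3s)}(Q_T).$$
H\"older's inequality ends the proof, because $\frac12+\frac{2-s}{2s}=\frac1s$ and $\frac12+\frac{6-3s}{10s}=\frac{3+s}{5s}$.
\end{proof}

\begin{obsv}
The time derivatives have the regularity recorded in \cite{CG}. Let $\sigma'$ be the conjugate exponent of $\min\{s,2\}$. The flux bounds give $\partial_tu\in L^2(0,\infty;W^{1,\sigma'}(\Omega)')$. Moreover,
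$$\|u^sv\|_{3/2}\le\|v\|_\infty\|b\|\,\|b\|_6\le C\big(\|v\|_{H^2(\Omega)}+\|\nabla b\|\big).$$
So $\partial_tv\in L^2(0,\infty;L^{3/2}(\Omega))$, and the $v$-equation holds a.e. in $Q$.
\end{obsv}

\section{Regularity and Uniqueness in $2D$}\label{S6}

We now work under the assumptions of Theorem \ref{T2}, with $(u^0_m,v^0_m)=(u^0,v^0)$. The previous sections apply, because $\Omega$ has the $H^2$-regularity. Indeed, if $f_j\in L^3(\Omega)$ and $f_j\to f$ in $L^2(\Omega)$, then the corresponding solutions of the Neumann problem lie in $H^2_\eta$, and Hypothesis H makes them a Cauchy sequence there. The required estimate follows from Hypothesis H and $\|\nabla w\|^2=-(w-w^*,\Delta w)\le C\|\nabla w\|\,\|\Delta w\|$.

We shall bound $u_m$ in $L^\infty(Q)$ independently of $m$. Then no limit in $m$ is needed, and uniqueness has to be proved only for the truncated problem.

\subsection{Uniqueness in $2D$}

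\begin{lema}\label{unique}
If $N=2$, the solution of \eqref{Pm} is unique.
\end{lema}
\begin{proof}[\bf Proof]
Let $(U,V)$ be the difference of two solutions, and let $v$ be the second component of one of them. The functions $a_m$ and $a_m^s$ are bounded and Lipschitz. Testing by $U$ and $V$ therefore gives, with constants that depend on $m$,
\begin{align*}
\frac d{dt}\|U\|^2+\|\nabla U\|^2&\le C_m\big(\|U\|_4^2\|\nabla v\|_4^2+\|\nabla V\|^2\big),\\
\frac d{dt}\|V\|^2+\|\nabla V\|^2&\le C_m\big(\|U\|^2+\|V\|^2\big).
\end{align*}
By \eqref{Lady} and Young's inequality, $Y=\|U\|^2+C_m\|V\|^2$ satisfies $Y'\le C_m'(1+\|\nabla v\|_4^4)Y$. Since $\nabla v\in L^4(Q)$ and $Y(0)=0$, Gronwall's inequality gives $Y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\noindent{\bf STEP 1: Estimates for $v_m$.}
Write $v=v_m$, $a=a_m(u_m)$ and $b=(1+a)^s$. By \eqref{Lady}, for every $\delta>0$,
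$$\|b\nabla v\|^2\le\|b\|_4^2\|\nabla v\|_4^2\le\delta\|\nabla b\|^2+C_\delta\big(\|\nabla v\|_4^2+\|\nabla v\|_4^4\big)\|b\|^2 .$$
The bracket is bounded in $L^1(0,\infty)$, by Lemma \ref{energy} and $\|\nabla v\|_4\le C\|\Delta v\|$. We insert this in Lemma \ref{density} with $q=2s$, take $\delta$ small and apply Gronwall's inequality. It follows that $b$ is bounded in $L^\infty(0,\infty;L^2(\Omega))$, and that $\nabla b$ and $b\nabla v$ are bounded in $L^2(Q)$.

Now $|\nabla(a^sv)|\le M|\nabla b|+|b\nabla v|$. By Lemma \ref{linear}(2), $v$ is bounded in $L^\infty(0,\infty;H^2(\Omega))$, and
$$\lambda:=\|\nabla\Delta v\|\quad\text{is bounded in }L^2(0,\infty).$$
As $\Delta v$ has zero average, the $W^{2,3}$-regularity and the embedding $W^{1,3}(\Omega)\subset L^\infty(\Omega)$ give
\begin{equation}\label{lambda}
\|\nabla v\|_\infty+\|D^2v\|_3\le C\|\Delta v\|_{H^1(\Omega)}\le C\lambda .
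\end{equation}

\medskip\noindent{\bf STEP 2: Estimates for $u_m$.}
We keep $v$ fixed, extend $a_m$ to an odd function, and set
$$h(w)=-\nabla\cdot(a_m(w)\nabla v)=-a_m(w)\Delta v-a_m'(w)\nabla w\cdot\nabla v .$$
Let $w\in H^2_\eta$ have average $u^*$. Then $h(w)$ has zero average. From $|a_m(w)|\le|w|$, \eqref{lambda} and \eqref{Lady} we get
\begin{align*}
\|h(w)\|&\le\|w\|_6\|\Delta v\|_3+K\|\nabla w\|\,\|\nabla v\|_\infty\le C\lambda\,(1+\|\nabla w\|),\\
\|\nabla h(w)\|&\le C\Big(\|w\|_\infty\|\nabla\Delta v\|+\|\nabla w\|_6\|D^2v\|_3+\big(\|D^2w\|+\|\nabla w\|_4^2\big)\|\nabla v\|_\infty\Big)\\
&\le C\lambda\,(1+\|\nabla w\|)(1+\|\Delta w\|).
\end{align*}
Let $P_n$ be the orthogonal projection onto the span of the first $n$ Neumann eigenfunctions. Consider the Galerkin system $\partial_tw_n-\Delta w_n=P_nh(w_n)$, $w_n(0)=P_nu^0$. Its solution has average $u^*$, and testing by $-\Delta w_n$ and $\Delta^2w_n$ gives
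\begin{align*}
\frac d{dt}\|\nabla w_n\|^2+\|\Delta w_n\|^2&\le C\lambda^2(1+\|\nabla w_n\|^2),\\
\frac d{dt}\|\Delta w_n\|^2+\|\nabla\Delta w_n\|^2&\le C\lambda^2(1+\|\nabla w_n\|^2)(1+\|\Delta w_n\|^2).
\end{align*}
The initial values are bounded because $u^0\in H^2_\eta$. We apply Gronwall's inequality to the first line and then to the second. Hence $w_n$ is global and, uniformly in $n$ and $m$,
\begin{equation}\label{wn}
w_n\text{ is bounded in }L^\infty(0,\infty;H^2_\eta),\qquad\Delta w_n,\ \partial_tw_n\text{ are bounded in }L^2(0,\infty;H^1(\Omega)).
\end{equation}
By Lemma \ref{simon}, a subsequence converges in every $L^2(Q_T)$ to a solution $w$ of $\partial_tw-\Delta w=-\nabla\cdot(a_m(w)\nabla v)$, $w(0)=u^0$. The function $u_m$ solves the same Neumann problem, and \eqref{lambda} gives $\frac d{dt}\|w-u_m\|^2\le C\lambda^2\|w-u_m\|^2$. So $w=u_m$, and $u_m$ satisfies the bounds \eqref{wn}.

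\medskip\noindent{\bf STEP 3: Conclusion.}
Since $H^2(\Omega)\subset L^\infty(\Omega)$, there is $m_0$ such that $u_m\le m_0$ in $Q$ for all $m$. For $m\ge m_0$ the truncation is inactive, and $(u,v)=(u_m,v_m)$ solves \eqref{P}. Lemma \ref{minimum} gives $v\in L^2(0,\infty;H^2(\Omega))$. Together with Step 1, this shows that $\partial_tv=\Delta v-u^sv\in L^2(0,\infty;H^1(\Omega))$. The $W^{2,3}$-regularity then yields $u-u^*,v\in L^2(0,\infty;W^{2,3}(\Omega))$. Thus $(u,v)$ lies in the class of the theorem.

Any two solutions in this class are bounded, so both solve \eqref{Pm} for one large $m$, and they coincide by Lemma \ref{unique}. In particular, $(u_m,v_m)$ does not depend on $m\ge m_0$.\hfill$\square$

\section*{Appendix. Hypothesis H}

We first recall why (B) holds when $\Gamma$ is a finite union of $C^{1,1}$ graphs (compare \cite[Lemma 4.2]{MS}). On each graph the normal $\eta$ is Lipschitz, and $\nabla\rho$ is tangent. Differentiating $\nabla\rho\cdot\eta=0$ in the direction of $\nabla\rho$ gives, a.e. on $\Gamma$,
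$$\partial_\eta|\nabla\rho|^2=2(D^2\rho\,\nabla\rho)\cdot\eta=-2\nabla\rho\cdot\partial_{\nabla\rho}\eta\le\kappa|\nabla\rho|^2 .$$

\begin{lema}
A bounded Lipschitz domain with properties {\rm(D)} and {\rm(B)} satisfies Hypothesis H with $\theta=3/2$.
\end{lema}
\begin{proof}[\bf Proof]
For smooth $\rho$, the divergence theorem gives
$$\|D^2\rho\|^2-\|\Delta\rho\|^2=\int_\Gamma\big(D^2\rho\,\nabla\rho-\Delta\rho\,\nabla\rho\big)\cdot\eta .$$
By approximation, this holds for all $\rho\in C^2(\overline\Omega)$. Suppose in addition that $\partial_\eta\rho|_\Gamma=0$. We use (B) and the trace inequality $\int_\Gamma|\phi|^2\le\delta\|\nabla\phi\|^2+C_\delta\|\phi\|^2$, valid for $\phi\in H^1(\Omega)$ and $\delta>0$ \cite[Theorem 1.5.1.10]{G}. They give
$$\|D^2\rho\|^2-\|\Delta\rho\|^2=\frac12\int_\Gamma\partial_\eta|\nabla\rho|^2\le\frac\kappa2\int_\Gamma|\nabla\rho|^2\le\frac13\|D^2\rho\|^2+C\|\nabla\rho\|^2 .$$
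This is the required inequality for $\rho$, and (D) extends it to $H^2_\eta$.
\end{proof}

\end{document}
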